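\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\scr}[1]{\mathcal{#1}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\xin}{\times_{\rm in}}
\newcommand{\xout}{\times_{\rm out}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Energy inequalities on timelike lines\\ and the absence of scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimally coupled free scalar field obeys quantum energy inequalities: for each causal vector $w$, the average of $T_{\mu\nu}w^\mu w^\nu$ along an inertial worldline has a lower bound which decays as the sampling time grows. Since the work of Olum and Graham it has been expected that, above two dimensions, such inequalities are peculiar to free fields. We prove a model independent, non-perturbative theorem of this kind. Consider a Wightman theory of a massive scalar particle in $d\geq3$ dimensions whose stress tensor creates no states below the two-particle threshold. If the inequalities hold for the energy density and for the null energy, then incoming and outgoing two-particle states coincide. This remains true if the bounds may depend on the energy of the state.
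\end{abstract}

\section{Introduction}

The energy density of a quantum field cannot be positive pointwise \cite{EGJ}. What survives, at least for free fields, are lower bounds on averages along the worldline of an observer. Take for example the minimally coupled free scalar field in four dimensions and write $T(x;w)=T_{\mu\nu}(x)w^\mu w^\nu$. For an inertial observer with velocity $u$, a causal vector $w$ and a real test function $g$ one has
\begin{equation}\label{eq:free}
 \int g(t)^2\,\langle\Psi,T(tu;w)\Psi\rangle\,dt\;\geq\;-c_w\|\Psi\|^2\int g''(t)^2\,dt .
\end{equation}
For $w=u$ this is the quantum energy inequality (QEI) of Ford and Roman \cite{FoR} in the form of \cite{FE}. For null $w$ it is due to Fewster and Roman \cite{FeR}, and the general method is that of \cite{F00}. If $g$ is stretched by a factor $\tau$, the bound decays like $\tau^{-3}$. This decay is what limits the duration of negative energy.

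It is an old question whether interacting fields obey such bounds. In two dimensions there are positive answers for conformal theories \cite{FH}, the massive Ising model \cite{BCF} and a class of states of the sine-Gordon model \cite{FC}; see also the one-particle analysis in \cite{BC}. In higher dimensions the known bounds are of other types. They concern terms in operator product expansions \cite{BF}, or averages over regions rather than curves \cite{MPV,FlR}.

The closest earlier result is negative. Olum and Graham \cite{OG} found a static negative energy density near an infinite domain wall in a three-dimensional two-field model, treating the wall as a background. Fewster took this as strong evidence that worldline QEIs are special to free fields and two-dimensional conformal fields \cite[Sec.~3]{F05}; see also \cite[Sec.~5.2]{F12}. The example is, however, approximate and designed for the purpose, a reservation made in \cite{FeR2}. To our knowledge no general theorem has been available.

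We prove such a theorem here. \emph{In a theory of a massive scalar particle in $d\geq3$ dimensions (Definition \ref{def:theory}), decaying worldline QEIs for $w=u$ and for null $w$ exclude all two-particle scattering} (Theorem \ref{thm:main}). No Lagrangian, weak coupling or asymptotic completeness is assumed, and only vectors of bounded energy in the vacuum sector are used. The null inequality is essential for the proof. We do not decide whether the inequality for $w=u$ alone can hold in an interacting theory.

Our starting point is the idea developed by Keyl \cite{K}, which in Minkowski space goes back to Borchers \cite{Bo}. A field can be restricted to a timelike curve, because the spectrum condition keeps its wave front set away from the conormal directions of the curve. We apply this to the stress tensor and ask what positivity of the restricted field means for the whole theory. In the free theory the one-particle kernel of $T(0;n)$, $n$ null, is $2(n\cdot p')(n\cdot p)$. It vanishes if $n\cdot p=0$, and for $d\geq3$ this equation has solutions on the complex mass shell. We show that these complex momenta remain null vectors of the restricted field in the presence of interaction. The Cauchy--Schwarz inequality then forces a large set of matrix elements of $T$ to vanish, and this is incompatible with scattering.

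Several tools have older sources. The analyticity arguments are of Jost--Lehmann--Dyson type \cite{JL,Dy}, as applied to vertex functions by Oehme \cite{Oe} and to reduction formulae by Hepp \cite{He}. The interplay of positivity and analyticity is familiar from Martin's work \cite{Ma}. The passage from locality in wedges to trivial scattering follows an idea of Borchers, Buchholz and Schroer \cite{BBS}.

Section \ref{sec:qei} gives the setting and the main theorem. Section \ref{sec:ff} states three facts about form factors which do not depend on any energy inequality. They are used in Section \ref{sec:rule} to derive a selection rule for $T$, and in Section \ref{sec:scat} to complete the proof. Section \ref{sec:free} illustrates the selection rule with the free field, and the last section discusses the scope of the result. The proofs for Section \ref{sec:ff} are in Appendices \ref{app:cones} and \ref{app:ff}.

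\section{Energy inequalities along worldlines}\label{sec:qei}

We work in Minkowski space of dimension $d\geq3$ and signature $(+,-,\dots,-)$, with time axis $e_0$. The open forward cone is $V_+$, and $V_\kappa=\{k\in V_+\,|\,k^2\geq\kappa^2\}$. The positive shell of mass $m$ is $\HH$, with measure $d\mu=(2\pi)^{1-d}\delta(p^2-m^2)dp$, and $\HH^\C=\{p\in\C^d\,|\,p^2=m^2\}$. We put $p_0=me_0$. The pure boost $\Lambda_p$ taking $p_0$ to $p$ is holomorphic in $p\in\HH^\C$ for $p^0\neq-m$. Test functions have the Fourier transform $\tilde h(k)=\int e^{ik\cdot x}h(x)dx$, so that a field smeared with $h$ transfers momenta in $\supp\tilde h$.

Consider a Wightman theory \cite{Jo} on a Hilbert space $\scr H$ with unique vacuum $\Omega$ and Poincar\'e representation $U$. Let $E$ be the spectral measure of the momentum $P$. The domain $D$ is obtained by applying products of fields to $\Omega$ and smearing with Schwartz functions of all variables. The vectors in $D$ with compact spectral support form the subspace $D_c$.

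\begin{defi}\label{def:theory}
A \emph{massive scalar theory} is a Wightman theory containing a hermitian scalar field $\phi$ and a hermitian symmetric tensor field $T_{\mu\nu}$, both with vanishing vacuum expectation value, such that:
\begin{enumerate}
\item\label{it:spec} The spectrum of $P$ lies in $\{0\}\cup\HH\cup V_M$ with $0<m<M$, and the vectors $E(\HH)\phi(h)\Omega$ are dense in $\scr H_1=E(\HH)\scr H\neq\{0\}$.
\item\label{it:gen} $\int\langle\Psi,T_{00}(t,\mathbf x)\Psi\rangle\,d\mathbf x=\langle\Psi,P^0\Psi\rangle$ for all $\Psi\in D_c$.
\item\label{it:thr} $T_{\mu\nu}(g)\Omega\in E(V_{2m})\scr H$ for all test functions $g$.
\end{enumerate}
\end{defi}

The integrand in item \ref{it:gen} is smooth. By the cluster theorem \cite[Ch.~VI]{Jo} it decreases rapidly in the region $|\mathbf x|\geq2|t|$. Item \ref{it:thr} holds, for instance, if there are no bound states ($M=2m$) and $T$ is invariant under a symmetry $\phi\mapsto-\phi$.

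We normalize $\phi$ and identify $\scr H_1$ with $L^2(\HH,\mu)$ so that $E(\HH)\phi(h)\Omega=\tilde h|_\HH$. Then $\scr D(\HH)\subset D_c$. Haag--Ruelle theory \cite[Ch.~VI]{Jo}, \cite{He} provides isometries $W^{\rm in},W^{\rm out}$ from the symmetric two-particle space into $\scr H$. We write $\psi_1\xin\psi_2$ and $\psi_1\xout\psi_2$ for the corresponding scattering states.

Let $u\in V_+$ be a unit vector. By \cite{Bo} or \cite[Thm.~5.1]{K}, the expression
\[
 T_{u,w}(f)=\int f(t)\,T(tu;w)\,dt,\qquad f\in\scr D(\R),
\]
defines an operator, although the test distribution is supported on a line.

\begin{defi}\label{def:qei}
The theory obeys a \emph{decaying worldline QEI} for $(u,w)$ if there are $\alpha>0$, $N\in\mathbb N$ and, for each compact $\Delta\subset\R^d$, a constant $C_\Delta$ such that
\begin{equation}\label{eq:qei}
 \langle\Psi,T_{u,w}\bigl(g(\cdot/\tau)^2\bigr)\Psi\rangle\geq-C_\Delta\,\tau^{-\alpha}\|g\|_{C^N}^2\|\Psi\|^2
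\end{equation}
for all real $g\in\scr D\bigl((-1,1)\bigr)$, all $\tau\geq1$ and all $\Psi\in D\cap E(\Delta)\scr H$.
\end{defi}

This is weaker than (\ref{eq:free}), since the rate $\alpha$ is arbitrary and the constant may depend on the energy.

\begin{thm}\label{thm:main}
Assume that a massive scalar theory in $d\geq3$ dimensions obeys decaying worldline QEIs for $(u,u)$ and for $(u,n)$, where $n\neq0$ is null. Then $W^{\rm in}=W^{\rm out}$. In particular all elastic and inelastic amplitudes for the collision of two particles are trivial.
\end{thm}

We will prove a slightly stronger statement. Fix $f=g^2$ with real $g\in\scr D\bigl((-1,1)\bigr)$ and $g(0)=1$. Put
\[
 A_\tau=T_{u,n}\bigl(f(\cdot/\tau)\bigr),\qquad E_a=E(a-V_+)\quad(a\in V_+),
\]
and consider two conditions.
\begin{itemize}
\item[(N)] $\liminf_{\tau\to\infty}\langle\Psi,A_\tau\Psi\rangle\geq0$ for all $\Psi\in D_c$.
\item[(B)] For each $a\in V_+$, the vectors $\Psi\in D_c\cap E_a\scr H$ with $\sup_{\tau\geq1}\langle\Psi,A_\tau\Psi\rangle<\infty$ are dense in $E_a\scr H$.
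\end{itemize}
By covariance each of them holds for all pairs $(u,n)$ if it holds for one.

\begin{thm}\label{thm:NB}
In a massive scalar theory in $d\geq3$ dimensions, {\rm(N)} and {\rm(B)} imply $W^{\rm in}=W^{\rm out}$.
\end{thm}

The QEI for $(u,n)$ clearly implies (N). So Theorem \ref{thm:main} follows from Theorem \ref{thm:NB} and the next proposition, which is the only place where the QEI for the energy density enters.

\begin{prop}\label{prop:B}
A decaying worldline QEI for $(u,u)$ implies {\rm(B)}.
\end{prop}

\begin{proof}
We may assume $\alpha\leq1$. For $\Psi,\Psi'\in D_c$ put $\epsilon_{\mu\nu}(x)=\langle\Psi,T_{\mu\nu}(x)\Psi'\rangle$. We first show that
\begin{equation}\label{eq:scale}
 \Bigl|\int\varphi(x/R)\,\epsilon_{\mu\nu}(x)\,dx\Bigr|\leq CR^{d-1-\alpha},\qquad R\geq1,
\end{equation}
uniformly for $\varphi$ in a bounded subset of $\scr D(\R^d)$. The tensors $u\otimes u$ span all symmetric tensors, and the QEI holds in every frame. By polarization it is therefore enough to treat $\epsilon_{00}$ with $\Psi=\Psi'$ and real $\varphi$, $|\varphi|\leq1/2$.

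Choose real $g_0\in\scr D\bigl((-L,L)\bigr)$ and $g_1\in\scr D(\R^{d-1})$, $L\geq1$, such that $g_1=1$ for $|\mathbf x|\leq2L$ and $g_0\otimes g_1=1$ on the supports of the $\varphi$. Put $\varphi_0=(g_0\otimes g_1)^2$. Then $\varphi_0\pm\varphi$ is the square of $(g_0\otimes g_1)\sqrt{1\pm\varphi}$. Applying (\ref{eq:qei}) to the spatial translates of $\Psi$ and integrating over $\mathbf x$, we obtain
\[
 \int(\varphi_0\pm\varphi)(x/R)\,\epsilon_{00}(x)\,dx\geq-CR^{d-1-\alpha}.
\]
The term with $\varphi_0$ is $O(R)$ by item \ref{it:gen} of Definition \ref{def:theory} and clustering. Since $d-1-\alpha\geq1$, this proves (\ref{eq:scale}). All constants remain bounded if $\Psi'=U(\Lambda')\Psi$ with $\Lambda'$ in a compact subset of the Lorentz group.

Now let $\Psi\in D_c$ have spectral support in $a-V_+$, and put $\Psi_\varrho=\int\varrho(\Lambda)U(\Lambda)\Psi\,d\Lambda$ with a real test function $\varrho$ supported close to the identity. Such vectors lie in $D_c$ and are dense in $E_a\scr H$. We have
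\[
 \langle\Psi_\varrho,A_\tau\Psi_\varrho\rangle=\int\varrho(\Lambda)\varrho(\Lambda\Lambda')f(t/\tau)\,\langle\Psi,T(t\Lambda^{-1}u;\Lambda^{-1}n)U(\Lambda')\Psi\rangle\,dt\,d\Lambda\,d\Lambda' .
\]
The map $\Lambda\mapsto v=\Lambda^{-1}u$ is a submersion onto the unit hyperboloid. For fixed $\Lambda'$ the integral is thus $\int b^{\mu\nu}(v)f(t/\tau)\epsilon_{\mu\nu}(tv)\,dt\,dv$ with test functions $b^{\mu\nu}$. The part $|t|\leq2$ is bounded. Decompose the rest smoothly into pieces with $|t|\sim R=2^j\leq2\tau$. Since $dx=|t|^{d-1}dt\,dv$ for $x=tv$, each piece is $R^{1-d}$ times an integral as in (\ref{eq:scale}). The sum of the bounds $CR^{-\alpha}$ is finite.
\end{proof}

\section{Form factors}\label{sec:ff}

The three propositions of this section hold in every massive scalar theory. They are proved in Appendix \ref{app:ff}. From now on the vector $w$ may be complex. For a real unit vector $e$ orthogonal to $e_0$ we write
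\[
 k(\zeta,e)=m(\cosh\zeta\;e_0+\sinh\zeta\;e)\in\HH^\C .
\]
Note that $\bigl(p_0-k(2i\gamma,e)\bigr)^2=4m^2\sin^2\gamma$. The first proposition therefore controls the one-particle form factor up to the two-particle threshold.

\begin{prop}\label{prop:one}
Between vectors in $\scr D(\HH)$, the form $T(0;w)$ has a smooth, Lorentz invariant kernel $F(p',p;w)$, and $F(p,p;w)=2(w\cdot p)^2$. The function $H(k;w)=F(p_0,k;w)$ continues holomorphically in $k\in\HH^\C$ along the curves $k(2i\gamma,e)$, $0\leq\gamma<\pi/2$. If $w^2=0$, then
\begin{equation}\label{eq:threshold}
 \bigl|H\bigl(k(2i\gamma,e);w\bigr)\bigr|\leq C\Bigl(\frac{|w^0|^2}{\cos^2\gamma}+\frac{|w|^2}{\cos\gamma}\Bigr).
\end{equation}
\end{prop}

We also need transitions from one particle to arbitrary states. For bounded $\Delta$, a field $X$ and $\Psi\in D_c$, define $E(\Delta)X(0)\Psi$ as $E(\Delta)X(g)\Psi$ with $\tilde g=1$ on a large ball. This applies to $E_a$, since $a-V_+$ meets the spectrum in a bounded set.

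\begin{prop}\label{prop:vector}
Let $a=a^0e_0\in V_+$. There are an open set $\scr L_a\subset\C^d$ and a holomorphic function $Z(p;w)$ of $p\in\scr L_a$, quadratic in $w$ and with values in $E_a\scr H$, such that:
\begin{enumerate}
\item $\scr L_a\cap\HH$ is the connected set $\HH_a=\{p\in\HH\,|\,a-p\notin V_{2m}\}$, and
\[
 E_aT(0;w)\psi=\int\psi(p)Z(p;w)\,d\mu(p),\qquad\psi\in\scr D(\HH_a).
\]
\item\label{it:large} There is $\kappa_0$ such that $x+ibe\in\scr L_a$ whenever $0\leq b\leq m$, $x\in\R^d$, $x^2=m^2-b^2$, $x^0\geq\kappa_0$, and $e$ is a real unit vector orthogonal to $e_0$.
\end{enumerate}
\end{prop}

The last proposition says that $T$ creates pairs of particles with any prescribed momenta. For a test function $h$ define $h_t$ by
\begin{equation}\label{eq:ht}
 \tilde h_t(k)=e^{it(k^2-m^2)/2}\,\tilde h(k).
\end{equation}

\begin{prop}\label{prop:pair}
Let $p\neq p'$ be points of $\HH$. Let $\tilde h$ and $\tilde g$ be supported sufficiently close to $-p'$ and $p+p'$, respectively. As $t\to\infty$, the vectors $\phi(h_{-t})T_{\mu\nu}(g)\Omega\in\scr H_1$ converge faster than any inverse power of $t$ to limits $\xi_{\mu\nu}\in\scr D(\HH)$. If $w\cdot p\neq0$, then $\tilde h$ and $\tilde g$ can be chosen, with arbitrarily small supports, such that $\xi_{\mu\nu}(p)w^\mu w^\nu\neq0$.
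\end{prop}

\section{A selection rule for the stress tensor}\label{sec:rule}

By a \emph{frame} we mean an orthonormal triple $(u,u_1,u_2)$ with $u\in V_+$. We put $n=u+u_1$. Integration along the whole line $\R u$ conserves the energy $u\cdot P$, so we consider momenta of fixed energy $\omega>m$:
\[
 p(\omega,y)=\omega u+r\,u_1+y\,u_2,\qquad r=\sqrt{\omega^2-m^2-y^2}.
\]
As $y$ moves from $0$ to $im$ along the imaginary axis, $p(\omega,y)$ moves in $\HH^\C$ from a real point to $\omega n+imu_2$, which is orthogonal to $n$. The next lemma shows that this end point is a null vector.

\begin{lem}\label{lem:null}
The function $K_\omega(y',y)=F\bigl(p(\omega,y'),p(\omega,y);n\bigr)$, defined for small real $y,y'$, continues holomorphically to a neighbourhood of $\{(-ib,ib)\,|\,0\leq b<m\}$. Moreover $K_\omega(-ib,ib)\to0$ as $b\to m$. Both statements hold locally uniformly in $\omega$.
\end{lem}

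\begin{proof}
We may take $u=e_0$. Let $B_j$ be the boosts in the plane of $u$ and $u_j$. Define $\eta$ and $\vartheta$ by $y=m\sinh\eta$ and $e^\vartheta=(\omega+r)/(m\cosh\eta)$. Then $p(\omega,y)=B_1(\vartheta)B_2(\eta)p_0$. With primes referring to $y'$, Lorentz invariance gives
\[
 K_\omega(y',y)=e^{-2\vartheta'}H\bigl(B_2(-\eta')B_1(\vartheta-\vartheta')B_2(\eta)p_0\,;\,B_2(-\eta')n\bigr).
\]
At $(y',y)=(-ib,ib)$ with $b=m\sin\gamma$ we have $\eta=-\eta'=i\gamma$ and $\vartheta=\vartheta'$. The first argument of $H$ is then $k(2i\gamma,u_2)$, so Proposition \ref{prop:one} provides the continuation. The second argument is the null vector $\cos\gamma\,u+u_1+i\sin\gamma\,u_2$. Since $e^{-\vartheta}\leq\cos\gamma$, the bound (\ref{eq:threshold}) yields $|K_\omega(-ib,ib)|\leq C'\cos\gamma$.
\end{proof}

Positivity is known only for real momenta. The following elementary fact carries it to complex ones.

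\begin{lem}\label{lem:pos}
Let $\scr K(y',y)$ be holomorphic near $\{(-ib,ib)\,|\,0\leq b<m\}$, and a positive semidefinite kernel for small real $y,y'$. Then $\scr K(-ib,ib)\geq0$ for $0\leq b<m$.
\end{lem}

\begin{proof}
Consider the set of $b\in[0,m)$ for which the infinite matrix $\bigl(\partial_{y'}^j\partial_y^l\scr K(-ib,ib)\bigr)_{j,l}$ is positive semidefinite. It is closed, and difference quotients show that it contains $0$. If it contains $b$, the Taylor series shows that $\scr K(\bar y',y)$ is a positive semidefinite kernel for $y,y'$ near $ib$. Hence the set is also open.
\end{proof}

Call a family $\psi^{\mu\nu}\in\scr D(\HH)$ \emph{transverse} if $\psi^{\mu\nu}(p)=\psi(p)w^\mu(p)w^\nu(p)$, where $\psi\in\scr D(\HH)$ and $w:\HH\to\C^d$ is smooth with $w(p)^2=w(p)\cdot p=0$.

\begin{thm}\label{thm:rule}
Assume {\rm(N)} and {\rm(B)}. If $\psi^{\mu\nu}$ is transverse and $\supp\tilde g\cap V_{2m}=\emptyset$, then $T_{\mu\nu}(g)\psi^{\mu\nu}=0$.
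\end{thm}

\begin{proof}
Fix $a\in V_+$ and choose $e_0$ parallel to $a$. Our aim is to show that
\begin{equation}\label{eq:Zzero}
 Z(p;w)=0\qquad\text{for }p\in\HH_a,\quad w^2=w\cdot p=0 .
\end{equation}
Diagonalize $P$ by writing $E_a\scr H=\int^\oplus\scr H_q\,d\rho(q)$. Expanding $Z$ in countably many polydiscs, we can choose the components $Z_q(p;w)$ holomorphic in $p$ for almost all $q$. The supremum of their norms over a compact set of $p$ is then square integrable in $q$.

\emph{Step 1: the Cauchy--Schwarz inequality.} For a given frame let $I$ be the open set of $\omega>m$ such that $p(\omega,ib)\in\scr L_a$ for all $b\in[0,m]$. Take $\beta\in\scr D(I)$ and a vector $\Psi$ as in (B), with $\langle\Psi,A_\tau\Psi\rangle\leq C_\Psi$. Put
\begin{align*}
 J(y)&=\int\beta(u\cdot q)\,\bigl\langle\Psi_q,Z_q\bigl(p(u\cdot q,y);n\bigr)\bigr\rangle\,d\rho(q),\\
 K(y',y)&=\int|\beta(\omega)|^2K_\omega(y',y)\,d\omega .
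\end{align*}
The function $J$ is holomorphic near the closed segment $i[0,m]$.

For $\psi\in\scr D(\HH_a)$ we have
\[
 \langle\Psi,A_\tau\psi\rangle=\int\tau\tilde f\bigl(\tau u\cdot(q-p)\bigr)\,\psi(p)\,\langle\Psi_q,Z_q(p;n)\rangle\,d\mu(p)\,d\rho(q),
\]
and there is an analogous formula for $\langle\psi,A_\tau\psi\rangle$ with the kernel $F$. If $mu\notin\supp\psi$, the energy $u\cdot p$ is a regular coordinate on $\supp\psi$. By dominated convergence both expressions then converge as $\tau\to\infty$, with $\tau\tilde f(\tau\,\cdot)$ replaced by $2\pi\delta$.

Apply (N) to $\Psi+\psi$. After taking the limit in $\tau$, let $\psi$ concentrate in the angular variables, so that $\psi\,d\mu$ tends to $\beta(\omega)d\omega\sum_jc_j\delta_{p(\omega,y_j)}$ with small real $y_j$. The result is
\[
 C_\Psi+4\pi\Re\sum_jc_jJ(y_j)+2\pi\sum_{j,l}\bar c_jc_lK(y_j,y_l)\geq0
\]
for all $c_j\in\C$. Consequently $C_\Psi K(y',y)-2\pi\overline{J(\bar y')}J(y)$ is a positive semidefinite kernel for small real arguments. Lemmas \ref{lem:null} and \ref{lem:pos} give
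\[
 2\pi|J(ib)|^2\leq C_\Psi K(-ib,ib)\longrightarrow0\qquad(b\to m).
\]
So $J(im)=0$. Since $\beta$ is arbitrary and the vectors $\Psi$ are dense, we find for almost all $q$ that
\begin{equation}\label{eq:boundary}
 Z_q\bigl((u\cdot q)\,n+imu_2\,;\,n\bigr)=0\qquad\text{if }u\cdot q\in I .
\end{equation}
The condition $u\cdot q\in I$ is open in the frame. Using a countable dense set of frames and continuity, we can choose the exceptional null set independently of the frame.

\emph{Step 2: varying the frame.} The vacuum component of $Z$ vanishes on $\HH_a$ by item \ref{it:thr} of Definition \ref{def:theory}. So fix $q\neq0$ outside the null set. Let $e_1,e_2$ be any orthonormal pair orthogonal to $e_0$, and put
\[
 l_*=\kappa(e_0+e_1),\qquad p_*=l_*+ime_2
\]
with large $\kappa$. Let $(u,u_1,u_2)$ arise from $(e_0,e_1,e_2)$ by the boost along $e_1$ whose rapidity $\chi$ satisfies $e^{2\chi}=(2\kappa-q^0-q^1)/(q^0-q^1)$. Then $u\cdot q=u\cdot l_*=:\omega$ and $l_*=\omega n$. For large $\kappa$ we have $\omega>m$ and $\Re p(\omega,ib)^0\geq\kappa/2\geq\kappa_0$ for $0\leq b\leq m$. By item \ref{it:large} of Proposition \ref{prop:vector}, $\omega\in I$.

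Let $p=l+ime\in\HH^\C$ be close to $p_*$, with real $l,e$ and $l^2=0$. Then $e^2=-1$ and $e\cdot l=0$. The vectors $e_2$ and $q-l_*$ are linearly independent and orthogonal to $u$. Hence there is a unit vector $u'$ close to $u$ which is orthogonal to $e$ and $q-l$. Equation (\ref{eq:boundary}) for the frame $\bigl(u',\,l/(u'\cdot l)-u',\,e\bigr)$ says that
\begin{equation}\label{eq:real}
 Z_q(p;p+\bar p)=0\qquad\text{for all $p\in\HH^\C$ near $p_*$ with }p\cdot\bar p=-m^2 .
\end{equation}

\emph{Step 3: return to real momenta.} Since $p_*$ and $\bar p_*$ are linearly independent, the equations $p^2=p'^2=m^2$, $p\cdot p'=-m^2$ define a complex manifold near $(p_*,\bar p_*)$. The points with $p'=\bar p$ form the fixed set of an antiholomorphic involution of this manifold, and hence a set of uniqueness. By (\ref{eq:real}), $Z_q(p;p+p')$ vanishes identically there. In terms of $w=p+p'$ this means that $Z_q(p;w)=0$ for all $(p,w)$ near $(p_*,2l_*)$ with $p\in\HH^\C$ and $w^2=w\cdot p=0$.

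A direct calculation gives $\Lambda_{p_*}^{-1}l_*=\frac{\kappa m}{\kappa+m}(e_1-ie_2)$. The holomorphic function $p\mapsto Z_q\bigl(p;\Lambda_p(e_1-ie_2)\bigr)$ on $\HH^\C$ therefore vanishes near $p_*$. We continue this identity along the path $p(\omega,ib)$ to a point of $\HH_a$, and then through the connected set $\HH_a$. Every complex null vector orthogonal to $e_0$ is a multiple of $e_1-ie_2$ for some orthonormal pair. This proves (\ref{eq:Zzero}).

\emph{Step 4.} By a partition of unity we may assume that $\psi$ is supported close to some $p\in\HH$, and $\tilde g$ close to some $k\notin V_{2m}$. Put $a=p+k+\varepsilon v$ with $v\in V_+$ and small $\varepsilon>0$. For small supports, $T_{\mu\nu}(g)\psi^{\mu\nu}$ has spectral support in $a-V_+$, so it is zero unless $a\in V_+$. In the latter case $\supp\psi\subset\HH_a$, and (\ref{eq:Zzero}) gives
\[
 T_{\mu\nu}(g)\psi^{\mu\nu}=\int\psi(p')\,\tilde g(P-p')\,Z\bigl(p';w(p')\bigr)\,d\mu(p')=0 .\qedhere
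\]
\end{proof}

\section{Scattering}\label{sec:scat}

Throughout this section we assume (N) and (B). The plan is to let $T$ create two particles, one of which later hits a third. The amplitude of this process is proportional to the two-particle scattering amplitude, and Theorem \ref{thm:rule} will show that it vanishes.

We call a family of Schwartz functions, indexed by $s\geq1$, \emph{concentrated} in an open set $\scr U$ if it is a sum of two families with the following properties. The first is supported in $s\,\scr U$ and has Schwartz seminorms of polynomial growth in $s$. All seminorms of the second are $O(s^{-\infty})$. If $\tilde h\in\scr D(\R^d)$, non-stationary phase shows that the functions $h_{\lambda s}$ from (\ref{eq:ht}) are concentrated in every neighbourhood of $\lambda\supp\tilde h$.

Let $\tilde h$ and $\psi'\in\scr D(\HH)$ be supported close to two different points $p,p'\in\HH$, and let $\psi=\tilde h|_\HH$. Then $\phi(h_t)\Omega=\psi$ for all $t$, and
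\begin{equation}\label{eq:HR}
 \lim_{t\to-\infty}\phi(h_t)\psi'=\psi\xin\psi',\qquad\lim_{t\to\infty}\phi(h_t)\psi'=\psi\xout\psi' .
\end{equation}
Indeed, the usual Haag--Ruelle operator for $\psi$ at time $tp^0$ is also concentrated near $tp$. Its difference from $\phi(h_t)$ annihilates $\Omega$, and commutes up to $O(|t|^{-\infty})$ with the Haag--Ruelle operator for $\psi'$ at the same time.

For a free field, a test distribution can be replaced by any other one which radiates the same solution; this is how \cite[Prop.~7.1]{K} moves test distributions off a worldline. The selection rule gives $T$ a weak form of this property. The proof uses the additional dimension introduced by Dyson \cite{Dy}.

\begin{lem}\label{lem:move}
Let $\scr W$ and $\scr W'$ be opposite open wedges, i.e.\ the images of $\{\pm x^1>|x^0|\}$ under one Poincar\'e transformation. Let $O_s$ be a product of fields $\phi$ with test functions concentrated in $\scr W'$. Assume that $\tilde g\in\scr D(V_+)$, and that $x+\lambda\supp\tilde g\subset\scr W$ for some $x\in\R^d$, $\lambda\in\R$. If $\psi^{\mu\nu}$ is transverse, then
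\[
 \bigl\langle\Omega,O_s\,T_{\mu\nu}\bigl(g(\cdot-sx)\bigr)\psi^{\mu\nu}\bigr\rangle=O(s^{-\infty}).
\]
The estimate is uniform under small changes of $x$, and depends on $O_s$ only through the seminorm bounds of its test functions.
\end{lem}

\begin{proof}
We may assume that the test functions of $O_s$ are supported in $s\scr W'$. The tempered distribution $C(y)=\langle\Omega,[O_s,T_{\mu\nu}(y)]\psi^{\mu\nu}\rangle$ then vanishes in $s\scr W$. Since $T_{\mu\nu}(g)^*\Omega=0$, the quantity to be estimated is $C\bigl(g(\cdot-sx)\bigr)$.

By Theorem \ref{thm:rule} and item \ref{it:thr} of Definition \ref{def:theory}, the Fourier transform of $C$ is supported in $V_{2m}\cup(-V_{2m})$. Multiplying it by $\cos(\sigma\sqrt{k^2})$ gives tempered distributions $C_\sigma$ whose bounds are polynomial in $s$ and $\sigma$. They solve the wave equation $(\Box-\partial_\sigma^2)C_\sigma=0$, and their Cauchy data at $\sigma=0$ vanish on $s\scr W$. The distribution which equals $C_\sigma$ for $\sigma>0$ and $0$ for $\sigma<0$ is therefore a solution in $s\scr W\times\R$.

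Now use Holmgren's theorem in the form \cite[Thm.~8.6.8]{Ho}. If $X_1\subset X_2$ are open convex sets and each characteristic hyperplane meeting $X_2$ meets $X_1$, then a solution in $X_2$ which vanishes in $X_1$ is zero. Here $X_2=s\scr W\times\R$ and $X_1=s\scr W\times(-\infty,0)$. A characteristic hyperplane has the form $N\cdot y+N'\sigma=c$ with $N^2=N'^2$. For $N'=0$ the condition is clear. Otherwise $N$ is timelike, so $N\cdot y$ takes all real values on a wedge, and the condition holds again. As $C_\sigma$ is even in $\sigma$, it vanishes in $s\scr W$ for all $\sigma$.

Choose an even $\vartheta\in\scr D(\R)$ with $\vartheta(\sqrt{k^2})=1$ on $\supp\tilde g$, and write
\[
 \vartheta(\kappa)e^{-it(\kappa^2-m^2)/2}=\int\vartheta_t(\sigma)\cos(\sigma\kappa)\,d\sigma .
\]
The Schwartz seminorms of $\vartheta_t$ grow polynomially in $t$, and
\[
 C\bigl(g(\cdot-sx)\bigr)=\int\vartheta_{\lambda s}(\sigma)\,C_\sigma\bigl(g_{\lambda s}(\cdot-sx)\bigr)\,d\sigma .
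\]
The test functions on the right are concentrated in $\scr W$, which proves the claim.
\end{proof}

Regard $S=(W^{\rm out})^*W^{\rm in}$ as an operator on square integrable functions of unordered pairs of different momenta.

\begin{prop}\label{prop:forward}
Any two different pairs $\{p_1,p_2\}$ and $\{p_3,p_4\}$ have neighbourhoods $\scr U$ and $\scr U'$ such that $1_{\scr U'}S\,1_{\scr U}=0$.
\end{prop}

\begin{proof}
By momentum conservation we may assume $p_1+p_2=p_3+p_4$. We work in the rest frame of this vector, write $\hat p=p/p^0$, and display only the first three coordinates. For some $0<v<1$,
\[
 \hat p_1=(1,-v,0),\qquad\hat p_2=(1,v,0),\qquad|\hat p_3^{\,1}|=|\hat p_4^{\,1}|<v .
\]

\emph{The configuration.} Choose $\theta$ and $v'$ with
\[
 \frac{1-v}{1+v}<\theta<1,\qquad\theta\sqrt{1-v^2}<v'<\sqrt{1-v^2}.
\]
Define $p_5\in\HH$ by $\hat p_5=(1,v,v')$ and put $q=p_2+p_5$. Then $\hat q=(1,v,v'')$ with $0<v''<v'$. For small $\delta>0$ consider the points
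\begin{gather*}
 x_1=-\theta\hat p_1,\qquad x_2=-\hat p_2,\qquad x_3=\delta\hat p_3,\qquad x_4=\delta\hat p_4,\\
 x_5=x_2+(1+\delta)\hat p_5,\qquad x_6=x_2+(1+\delta)\hat q .
\end{gather*}
They have two properties.
\begin{itemize}
\item[(i)] $x_1$ is spacelike to $x_2$ and to $x_5$. Indeed $x_1-x_2=(1-\theta,(1+\theta)v,0)$, and $x_5-x_1\to(\theta,-\theta v,v')$ as $\delta\to0$.
\item[(ii)] There are opposite wedges with $x_6\in\scr W$ and $x_3,x_4,x_5\in\scr W'$. Indeed all four points lie in the plane $x^0=\delta$, and $x_3^1,x_4^1<\delta v=x_5^1=x_6^1$ with $x_5\neq x_6$. So $x_6$ is outside the convex hull of the other three, and is strictly separated from them within this plane.
\end{itemize}

Choose a complex null vector $w_0$ orthogonal to $e_0$ such that $w(p)=\Lambda_pw_0$ satisfies $w(p_1)\cdot p_2\neq0$. This is possible because the null vectors span the complex orthogonal complement of $p_1$. Take $h_5$ and $g$ from Proposition \ref{prop:pair}, with momentum supports near $-p_5$ and $q$, such that
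\begin{equation}\label{eq:nonzero}
 \xi_{\mu\nu}(p_2)\,w^\mu(p_1)w^\nu(p_1)\neq0 .
\end{equation}
For $j=1,\dots,4$ let $\psi_j\in\scr D(\HH)$ be supported near $p_j$, and put $\psi_1^{\mu\nu}=\psi_1w^\mu w^\nu$. Extend $\psi_1^{\mu\nu},\psi_2,\psi_3,\psi_4$ to test functions $\tilde h_1^{\mu\nu},\tilde h_2,\tilde h_3,\tilde h_4$ with small supports. Define $\lambda_j$ by $x_j=\lambda_jp_j$ for $j\leq4$, and put $\lambda_5=-(1+\delta)/p_5^0$. We write $h_j[s]$ for $(h_j)_{\lambda_js}$. Finally set
\begin{gather*}
 Y_{\mu\nu}(s)=\int h_2[s](y)\;U(y)\,\phi(h_5[s])\,T_{\mu\nu}(g)\,U(y)^*\,dy,\\
 I(s)=\bigl\langle\phi(h_3[s])\phi(h_4[s])\Omega,\;Y_{\mu\nu}(s)\psi_1^{\mu\nu}\bigr\rangle .
\end{gather*}
We compute the limit of $I(s)$ in two ways.

\emph{First evaluation.} Up to $O(s^{-\infty})$, only points $y=sx$ with $x$ close to $x_2$ contribute. For such $y$ the three fields $\phi$ to the left of $T$ are concentrated near $x_4$, $x_3$ and $x_5$. With $\lambda=(1+\delta)/q^0$ the set $x+\lambda\supp\tilde g$ is close to $x_6$. By (ii) and Lemma \ref{lem:move}, $I(s)\to0$.

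\emph{Second evaluation.} Write $\psi_1^{\mu\nu}=\phi(h_1^{\mu\nu}[s])\Omega$. This field is concentrated near $x_1$, while the two fields in $Y_{\mu\nu}(s)$ are concentrated near $x_5$ and $x_2$. By (i) we may interchange them with an error $O(s^{-\infty})$. Since $\phi(h_5[s])T_{\mu\nu}(g)\Omega\in\scr H_1$, the integration over $y$ multiplies its wave function by $\psi_2$. Proposition \ref{prop:pair} therefore gives $Y_{\mu\nu}(s)\Omega=\psi_2\xi_{\mu\nu}+O(s^{-\infty})$. The error remains negligible after pairing with the polynomially bounded vector $\phi(h_1^{\mu\nu}[s])^*\phi(h_3[s])\psi_4$. As $\lambda_1<0<\lambda_3$, Equation (\ref{eq:HR}) yields
\[
 0=\lim_{s\to\infty}I(s)=\bigl\langle\psi_3\xout\psi_4,\;\psi_1^{\mu\nu}\xin(\psi_2\xi_{\mu\nu})\bigr\rangle .
\]
The incoming wave function is $\psi_1(k_1)\psi_2(k_2)$ times $\xi_{\mu\nu}(k_2)w^\mu(k_1)w^\nu(k_1)$. By (\ref{eq:nonzero}) the last factor is bounded away from zero near $(p_1,p_2)$. Since the $\psi_j$ are arbitrary, the proposition follows.
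\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NB}]
By Proposition \ref{prop:forward}, $S$ has no matrix elements between disjoint compact sets of pairs. So it commutes with all multiplication operators.

Let $\psi_1,\psi_2\in\scr D(\HH)$ be supported close to $p_1\neq p_2$, and use the coordinates of the previous proof. Replacing $\psi_2$ by $U(\lambda e_2)\psi_2$ multiplies the two-particle wave function by a function of modulus one. Hence
\[
 \|\psi_1\xin U(\lambda e_2)\psi_2-\psi_1\xout U(\lambda e_2)\psi_2\|
\]
does not depend on $\lambda$. This norm is bounded by the time integral of the norm of the derivative of the Haag--Ruelle approximation. The derivative is a commutator applied to $\Omega$. Because $e_2$ is transverse to the relative velocity, the two operators in it are essentially localized at a spacelike distance of order $|t|+\lambda$. The integrand is thus $O\bigl((|t|+\lambda)^{-\infty}\bigr)$, and the integral tends to zero as $\lambda\to\infty$. Therefore $\psi_1\xin\psi_2=\psi_1\xout\psi_2$. Such products span a dense subspace of the two-particle space.
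\end{proof}

\section{The free scalar field}\label{sec:free}

The minimally coupled massive free field satisfies Definition \ref{def:theory} and both inequalities in Theorem \ref{thm:main} \cite{FE,F00,FeR}. The selection rule is easy to see in this case. For $\supp\tilde g\cap V_{2m}=\emptyset$ only the particle number conserving part of $T(g)$ acts on $\scr H_1$. For null $w$ its kernel is proportional to $(w\cdot p')(w\cdot p)$, which vanishes if $w\cdot p=0$.

Adding $c(\eta_{\mu\nu}\Box-\partial_\mu\partial_\nu){:}\phi^2{:}$ to $T_{\mu\nu}$ preserves Definition \ref{def:theory}. It changes $F(p',p;w)$ by $2c\bigl(w\cdot(p'-p)\bigr)^2$, which violates the selection rule unless $c=0$. So (N) and (B) single out minimal coupling. In a theory with two-particle scattering, Theorem \ref{thm:main} shows that no choice of stress tensor compatible with Definition \ref{def:theory} restores the inequalities.

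\section{Conclusions}

In every massive scalar theory in $d\geq3$ dimensions in which two particles scatter, at least one of the two basic worldline inequalities of the free field fails. More precisely, if the energy density obeys a decaying QEI, then there is a vector $\Psi$ of bounded energy with
\[
 \liminf_{\tau\to\infty}\int f(t/\tau)\,\langle\Psi,T(tu;n)\Psi\rangle\,dt<0 .
\]
Walls, mirrors and specially designed potentials are not needed for this. The dimension enters through the second spatial direction $u_2$. For $d=2$ the equations $p^2=m^2$ and $n\cdot p=0$ have no common solution, and the massive Ising model does combine a QEI with the two-particle scattering matrix $-1$ \cite{BCF}.

The theorem confirms the expectation of \cite{OG,F05} for the family of inequalities (\ref{eq:free}) and for the theories of Definition \ref{def:theory}. It does not exclude an inequality for the energy density alone, nor lower bounds which do not decay with the sampling time. Massless particles, particles with spin and states below $2m$ which couple to $T$ are not covered, and the conclusion concerns collisions of two particles only. Averages over space-time regions and over complete null lines are not affected by the argument.

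\begin{appendix}

\section{Holomorphic continuation from double cones}\label{app:cones}

Let $H$ be a Hilbert space valued function, holomorphic in the tubes $\scr T_\pm=\R^d\pm iV_+$, whose distributional boundary values agree on an open set $G\subset\R^d$. By the edge of the wedge theorem $H$ is holomorphic near $G$. We need a special case of the Jost--Lehmann--Dyson domain \cite{JL,Dy}, for which there is a short direct proof.

For a double cone $\scr O=(b_-+V_+)\cap(b_+-V_+)$, the conformal map
\[
 z(k)=\frac{b_+-k}{(b_+-k)^2}-\frac{b_+-b_-}{(b_+-b_-)^2}
\]
takes $\scr O$ onto $V_+$ and preserves $\scr T_\pm$. Put $S_\vartheta=e^{i\vartheta}(V_++i\R^d)$, so that $S_{\pm\pi/2}=\scr T_\pm$, and
\[
 \scr J(\scr O)=z^{-1}\Bigl(\bigcup_{|\vartheta|\leq\pi/2}S_\vartheta\Bigr),\qquad\scr B(\scr O)=z^{-1}(S_0).
\]
Up to real affine maps, $z$ is the Cayley transform and $\scr B(\scr O)$ is the Lie ball \cite[Ch.~X]{FK}. In particular $\scr B(\scr O)$ is convex and invariant under complex conjugation, and its set of real points is $\scr O$.

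\begin{lem}\label{lem:cones}
If $\scr O\subset G$, then $H$ extends holomorphically from $\scr T_+\cup\scr T_-\cup\scr O$ to $\scr J(\scr O)$. The extensions to the sets $\scr B(\scr O)$, $\scr O\subset G$, define a single function on their union.
\end{lem}

\begin{proof}
By exhaustion we may assume $\overline{\scr O}\subset G$. Regard $H$ as a function of $z$. For $z\in S_0$ and $|\Im\lambda|<\pi/2$ put
\[
 \Phi(\lambda,z)=\frac1{2\pi i}\int\frac{e^{-(\lambda'-\lambda)^2}}{\lambda'-\lambda}\,H(e^{\lambda'}z)\,d\lambda',
\]
integrating over the oriented boundary of the strip. There $e^{\lambda'}z\in\scr T_\pm$. The factor $H(e^{\lambda'}z)$ is bounded, since the corresponding $k$ tends to $b_\pm$ at the ends. So $\Phi$ is holomorphic.

For $z\in V_+$ Cauchy's formula gives $\Phi(\lambda,z)=H(e^\lambda z)$. Hence $\partial_\lambda\Phi=z\cdot\partial_z\Phi$ for these $z$, and then for all $z\in S_0$. It follows that $\Phi(i\vartheta,e^{-i\vartheta}z)$ is holomorphic on $S_\vartheta$ and equals $H$ on $V_+$. All intersections of the sets $S_\vartheta$ are convex, so these functions agree with each other and with $H$ on $\scr T_\pm$.

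Finally, a non-empty intersection of two sets $\scr B(\scr O)$ is convex and contains real points, near which the extensions coincide.
\end{proof}

Let $b_\pm=r_\pm e_0$ and $k=k^0e_0+k^1e$, with a real spatial unit vector $e$ and complex $k^0,k^1$. Up to a positive factor, the light cone components of $z(k)$ are
\begin{equation}\label{eq:zpm}
 z_\pm=\frac{k^0\pm k^1-r_-}{r_+-k^0\mp k^1}.
\end{equation}
Thus $k\in\scr J(\scr O)$ if both $e^{-i\vartheta}z_\pm$ have positive real part for some $|\vartheta|\leq\pi/2$. For real $k^0$ and $b$ we get in particular
\begin{equation}\label{eq:ball}
 b^2<(k^0-r_-)(r_+-k^0)\quad\Longrightarrow\quad k^0e_0+ibe\in\scr B(\scr O).
\end{equation}

\section{Proofs of the results on form factors}\label{app:ff}

All three proofs use one construction. Let $X$ be either a component of $T$ or the field $j=(\Box+m^2)\phi$. Then $X\Omega$ has spectral support in $V_{\kappa}$, with $\kappa=2m$ or $\kappa=M$ respectively. Let $\pi$ be either $E(\Delta)$ with bounded $\Delta$, or the functional $\langle p_0|$ which evaluates the one-particle wave function at $p_0$. In the second case put $\Delta=\{p_0\}$. This functional is continuous on $D$, because the vectors in $D$ are smooth for the Lorentz group.

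Since the total momentum is bounded, no smearing over simultaneous translations is needed in
\[
 c(x)=\pi\,[X(0),\phi(x)]\,\Omega .
\]
This is a tempered distribution supported in $x^2\geq0$. We use $\hat c(k)=\int e^{-ik\cdot x}c(x)dx$, so that $c(h)=(2\pi)^{-d}\int\hat c\,\tilde h\,dk$. The spectral assumptions imply $(k^2-m^2)\hat c=0$ on
\[
 G=\R^d\setminus\bigl(V_M\cup(\overline\Delta-V_\kappa)\bigr).
\]
Let $\chi$ be smooth, with $\chi(t)=0$ for $t<-1$ and $\chi(t)=1$ for $t>1$. Put
\[
 c_+=\chi(x^0)c,\qquad c_-=c_+-c,\qquad H_\pm=i(k^2-m^2)\hat c_\pm .
\]
The $H_\pm$ are boundary values from $\scr T_\mp$ and agree on $G$. They define a function $H$ as in Appendix \ref{app:cones}. Near $\HH\cap G$ we have $\hat c_\pm=-iH/(k^2-m^2\mp i0)$, and so $\hat c=2\pi\delta(k^2-m^2)H$. Only the first term of the commutator contributes there. Hence
\begin{equation}\label{eq:lsz}
 \pi X(0)\psi=\int\psi(p)H(p)\,d\mu(p),\qquad\psi\in\scr D(\HH\cap G).
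\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:vector}]
Take $X=T(\,\cdot\,;w)$ and $\pi=E_a$, and call the resulting function $Z$. The set $G$ contains $G_a=\R^d\setminus\bigl(V_M\cup(a-V_{2m})\bigr)$. Let $\scr L_a$ be the union of all $\scr B(\scr O)$ with $\scr O\subset G_a$. The set $\HH_a$ is given by $p^0+\sqrt{4m^2+|\mathbf p|^2}>a^0$, so it is connected for $d\geq3$. The first item now follows from Lemma \ref{lem:cones} and (\ref{eq:lsz}).

For the second, consider the double cone with tips $x+r_\pm e_0$, where
\[
 (x+r_+e_0)^2=M^2,\quad r_+>0,\qquad r_-=a^0-x^0-|\mathbf x| .
\]
It does not meet $V_M$. Its points satisfy $k^0+\mathbf k\cdot\mathbf x/|\mathbf x|>a^0$, so it does not meet $a-V_{2m}$ either. As $x^0\to\infty$ we have $-r_+r_-\to M^2-m^2+b^2$ uniformly in $b$. Since $M>m$, the claim follows from (\ref{eq:ball}), translated by $x$.
\end{proof}

For the remaining two proofs, $H$ belongs to $X=T(\,\cdot\,;w)$ and $\pi=\langle p_0|$. Then $G$ contains $\HH$ and the double cone $\scr O_0$ with $r_-=-m$, $r_+=M$.

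\begin{proof}[Proof of Proposition \ref{prop:one}]
By (\ref{eq:lsz}) and covariance, $F(p',p;w)=H(\Lambda_{p'}^{-1}p;\Lambda_{p'}^{-1}w)$ is the required smooth kernel. Item \ref{it:gen} of Definition \ref{def:theory} gives $F(p,p;e_0)=2(p^0)^2$, and covariance extends this to all $w$. By (\ref{eq:ball}) and $M>m$, the points
\begin{equation}\label{eq:path}
 m\cos2\gamma\;e_0+i\lambda m\sin2\gamma\;e,\qquad0\leq\lambda\leq1,\quad0\leq\gamma<\pi/2,
\end{equation}
lie in $\scr B(\scr O_0)$. This gives the continuation. It remains to estimate $H$ near $k=-p_0$, which we do by computing its discontinuity.

Let $\Delta$ be a small neighbourhood of $2p_0$, and apply the general construction to $X=j$ and $\pi=E(\Delta)$. Since $p_0\notin\overline\Delta-V_M$, we obtain a vector valued function $W(p)$, real analytic near $p_0$, which represents $E(\Delta)j(0)$ as in (\ref{eq:lsz}). The tensor valued finite measure
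\[
 \nu(p;dq)=\langle W(p),E(dq)\,E(\Delta)T(0)\Omega\rangle
\]
is supported in $V_{2m}$. For $p$ near $p_0$ and $\tilde h$ supported near $-p_0$ it satisfies
\[
 \langle p|\,j(h)T(0)\Omega=\int\tilde h(p-q)\,\nu(p;dq).
\]
Near $k=-p_0$ we therefore have $H_+-H_-=i(2\pi)^d\nu(p_0;\cdot)$, with $q=p_0-k$.

Write $q=\kappa v$ with $\kappa=\sqrt{q^2}$, and let $L_v=\Lambda_{mv}$. As a distribution in $(p,q)$, $\nu$ is the restriction of a Lorentz covariant distribution. The Lorentz group acts transitively on the vectors $v$. Hence
\[
 \nu(L_vp';d\kappa\,dv)=(L_v\otimes L_v)\,\nu_0(p';d\kappa)\,dv
\]
with $\nu_0$ independent of $v$. Solve this equation for $\nu_0$, integrate against a test function of $v$ with integral one, and insert the power series of $W(L_vp')$ in $(\mathbf v,\mathbf p')$. The resulting series converges in total variation. Thus $\nu_0$ is analytic in $p'$ near $p_0$, with values in the finite measures on a small interval around $2m$.

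Setting $p'=L_v^{-1}p_0$, we see that the discontinuity of $H$ is a measure in $\kappa\geq2m$ which depends analytically on $v$. Near $-p_0$, the variable $\kappa$ has imaginary parts of opposite signs in $\scr T_+$ and $\scr T_-$. We subtract the Cauchy transform of the discontinuity and apply the local edge of the wedge theorem. In the complex coordinates $(\kappa,v)$ this gives
\begin{equation}\label{eq:cauchy}
 H=\int_{[2m,2m+\delta]}\frac{\sigma(v;d\kappa')}{\kappa'-\kappa}+H_{\rm reg}.
\end{equation}
Here $\sigma$ is holomorphic near $v=e_0$ with values in finite measures, and $H_{\rm reg}$ is holomorphic near $-p_0$.

Let $\gamma$ be close to $\pi/2$. The segment (\ref{eq:path}) starts at a point of $G$, and $\kappa$ is real and smaller than $2m$ along it. So (\ref{eq:cauchy}) holds at its end point $k(2i\gamma,e)$, where
\[
 \kappa=2m\sin\gamma,\qquad2m-\kappa\geq m\cos^2\gamma,\qquad|\mathbf v|=\cos\gamma .
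\]
It follows that $H(\kappa,e_0)=O(\cos^{-2}\gamma)$ and $H(\kappa,v)-H(\kappa,e_0)=O(\cos^{-1}\gamma)$. The construction of $H$ is rotation covariant, so the tensor $H(\kappa,e_0)$ is a combination of $e_0\otimes e_0$ and the metric. Contraction with a null vector $w$ gives (\ref{eq:threshold}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
By covariance let $p=p_0$. For $k=k(\zeta,e)$ and the double cone $\scr O_0$, Equation (\ref{eq:zpm}) reads
\[
 z_\pm=\frac{m(1+e^{\pm\zeta})}{M-me^{\pm\zeta}},\qquad\frac{z_+}{z_-}=\frac{Me^\zeta-m}{M-me^\zeta}.
\]
If $0<\Im\zeta<\pi$, then $z_+$, $1/z_-$ and $z_+/z_-$ lie in the upper half plane. So $0<\arg z_+-\arg z_-<\pi$. Taking for $\vartheta$ the mean of the two arguments, we get $k(\zeta,e)\in\scr J(\scr O_0)$. The same holds for $-\pi<\Im\zeta<0$.

We show next that $H_\pm$ can be restricted to the negative mass shell near $-p'$. The criterion is the one which \cite{K} applies to worldlines: the wave front set must avoid the conormal directions. Write $-p'=k(\theta+i\pi,e)$ with $\theta>0$. At this point $z_*=z(-p')$ is real, with $z_+<0<z_-$. Both $z_-$ and $|z_+/z_-|=(Me^\theta+m)/(M+me^\theta)$ have a positive derivative in $\theta$. Hence there is $\lambda>0$ with
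\[
 \partial_\theta z_-/z_-<\lambda<\partial_\theta z_+/z_+,\qquad\text{that is,}\qquad\lambda z_*-\partial_\theta z\in V_+ .
\]
The open convex cone $\Gamma=V_+-[0,\infty)z_*$ therefore contains $-\partial_\theta z$, which is tangent to the image of the shell.

If $y$ lies in a closed subcone of $\Gamma$ and $x$ is real and close to $z_*$, then $x\cos\vartheta+y\sin\vartheta\in V_+$ for some $\vartheta\in(0,\pi/2]$. This means $x\pm iy\in S_{\pm\vartheta}$. So the distributions $H_\mp$ are boundary values from local wedges over $\pm\Gamma$. Their analytic wave front sets lie in the dual cones, and consequently $H$ grows at most like an inverse power of $|y|$ in each smaller wedge \cite[Thms.~9.3.3 and 8.4.15]{Ho}.

Use $\varepsilon=k^2-m^2$, the rapidity $\theta$ and the direction $e$ as coordinates near $-p'$. The wedges contain sets of the form $|\Im\varepsilon|<c\,|\Im\theta|$ with real $e$. By Cauchy's estimates, $H_\pm$ are smooth functions of $\varepsilon$ with values in the distributions in $(\theta,e)$. Their values at $\varepsilon=0$ are the boundary values of $H\bigl(k(\zeta,e)\bigr)$ on the two lines $|\Im\zeta|=\pi$.

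Near $-p'$ we have $\hat c=-iH_+/(\varepsilon+i0)+iH_-/(\varepsilon-i0)$, and only the second term of the commutator contributes. Therefore
\begin{align*}
 \langle p_0|\,\phi(h_{-t})T(g;w)\Omega&=-(2\pi)^{-d}\int\hat c(k)\,\tilde h(k)\,\tilde g(p_0-k)\,e^{-it\varepsilon/2}\,dk\\
 &=\int H_+(-k;w)\,\tilde h(-k)\,\tilde g(p_0+k)\,d\mu(k)+O(t^{-\infty}),
\end{align*}
uniformly for $\tilde h,\tilde g$ in bounded sets. The phase in (\ref{eq:ht}) is Lorentz invariant. So the wave function at a point $p''$ near $p_0$ is given by the same formula with $\tilde h\circ\Lambda_{p''}$, $\tilde g\circ\Lambda_{p''}$ and $\Lambda_{p''}^{-1}w$. These depend smoothly on $p''$, which proves rapid convergence to a limit in $\scr D(\HH)$.

Suppose that $\xi_{\mu\nu}(p_0)w^\mu w^\nu=0$ for all $\tilde h,\tilde g$ with sufficiently small supports. Then $H\bigl(k(\zeta,e);w\bigr)$ has vanishing boundary values for $(\theta,e)$ in an open set. For these $e$ it vanishes throughout one of the strips $0<\pm\Im\zeta<\pi$. Letting $\zeta\to0$ gives $0=H(p_0;w)=2(w\cdot p_0)^2$. This proves the last assertion.
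\end{proof}

\end{appendix}

\section*{Index of notations}

\begin{tabular}{p{3.2cm}p{8cm}}
$V_\kappa$, $\HH$, $\HH^\C$, $\Lambda_p$ & momentum sets and boosts (Section \ref{sec:qei})\\
$D_c$, $E_a$ & vectors of bounded energy, spectral projections\\
$T_{u,w}(f)$, $A_\tau$ & stress tensor on a timelike line (Section \ref{sec:qei})\\
$F$, $H$ & one-particle form factor (Proposition \ref{prop:one})\\
$Z$, $\scr L_a$, $\HH_a$ & Proposition \ref{prop:vector}\\
$h_t$, $\xi_{\mu\nu}$ & Equation (\ref{eq:ht}), Proposition \ref{prop:pair}\\
$\scr J(\scr O)$, $\scr B(\scr O)$ & Appendix \ref{app:cones}
\end{tabular}

\end{document}
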